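\documentclass{amsart}

\usepackage[a4paper,top=3cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\FHilb}{FHilb}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Calo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bt}{\mathbf{t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
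\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title{Dimension and first pathologies of flag Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C05, 13D10, 14M15}
\keywords{Flag Hilbert scheme, nested Hilbert scheme, punctual Hilbert scheme, Springer fibre}

\begin{document}

\begin{abstract}
We study the flag Hilbert scheme, which parametrises chains $Z_1\subset\cdots\subset Z_n$ of finite subschemes of a smooth variety with $Z_i$ of length $i$. On a surface we give a closed formula for its dimension, valid for every $n$, and in higher dimension we determine the leading term. We deduce that the flag Hilbert scheme of a surface is normal exactly for $n\leqslant 18$, irreducible exactly for $n\leqslant 19$, and Cohen--Macaulay exactly for $n\leqslant 20$. In particular, twenty is the smallest number of points for which a nested Hilbert scheme of a smooth surface can be reducible.
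\end{abstract}

\maketitle

\section*{Introduction}

A standard way to study the Hilbert scheme of points is to build a finite subscheme one point at a time. This paper is about the moduli space that records every step of the construction.

Let $X$ be a smooth quasi-projective variety of dimension $d$. For positive integers $n_1<\cdots<n_r$, the nested Hilbert scheme $\Hilb^{(n_1,\ldots,n_r)}X$ parametrises chains of finite subschemes of $X$ of lengths $n_1,\ldots,n_r$. When no length is skipped we obtain the \emph{flag Hilbert scheme}
\[
\FHilb^nX=\Hilb^{(1,2,\ldots,n)}X,
\]
which surjects onto every nested Hilbert scheme with $n_r=n$. Flags of reduced subschemes are dense in one irreducible component, of dimension $dn$. At the other extreme, the flags supported at a fixed point of $X$ form the \emph{punctual flag Hilbert scheme}.

The case of a surface $S$ has received most of the attention. A component of the punctual flag Hilbert scheme was proposed by Tikhomirov as a less singular model of the punctual Hilbert scheme, see \cite{Gul}, and derived versions of $\FHilb^n\A^2$ are central to the approach of Gorsky, Negu\c{t} and Rasmussen to Khovanov--Rozansky homology \cite{GNR}. The schemes $\Hilb^nS$ and $\Hilb^{(n-1,n)}S$ are smooth of dimension $2n$ \cite{Fog,Che}. In contrast, the dimension of $\FHilb^nS$ exceeds $2n$ when $n$ is large \cite{Add,RT}. To our knowledge, neither this dimension nor the first $n$ for which a second component appears has been determined. We solve both problems.

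\begin{convention}
We work over $\C$. Throughout, $X$ is a smooth connected quasi-projective variety of dimension $d\geqslant2$, and we write $S$ in place of $X$ when $d=2$. The dimension of a scheme is the largest dimension of its irreducible components.
\end{convention}

\subsection*{The dimension}
Lower bounds for the dimension of Hilbert schemes of points go back to Iarrobino \cite{Iar72}, who used the fact that every vector space between two consecutive powers of a maximal ideal is an ideal. Large families of nested subschemes of a surface were later constructed in \cite{RT,RS,GGGL2}. For example, Ryan and Taylor prove that the punctual flag Hilbert scheme has dimension at least $46$ for $n=23$ \cite[Lemma 3.16]{RT}. Further lower bounds, and exact values for some special nestings, were obtained by Bulois and Evain from commuting varieties of parabolic subalgebras \cite{BE}. Our first result gives the exact value for complete flags.

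\begin{introtheorem}[Theorem \ref{thm:dim}]\label{intro:dim}
Let $n\geqslant1$ and put $m=\lfloor\sqrt{2n}\rfloor$. The punctual flag Hilbert scheme of $n$ points on a smooth surface $S$ has dimension
\[
\delta(n)=\left\lfloor \frac{mn}{2}-\frac{(m^2-1)(2m+3)}{24}\right\rfloor .
\]
Moreover, $\dim\FHilb^nS=\max\{2n,\ \delta(n)+2\}$.
\end{introtheorem}

In particular, $\delta(n)=\frac{\sqrt2}{3}n^{3/2}-\frac n4+O(\sqrt n)$.

The proof does not require a description of the irreducible components. The flags ending at a given fat point contain a product of flag varieties, and they are contained in the Springer fibre of a linear form. On a surface the two resulting bounds agree. Together with the dimension of the Hilbert--Samuel strata, due to Brian\c{c}on and Iarrobino \cite{Bri,Iar77}, this turns the question into an optimisation problem on partitions, which we solve by a parity argument. In higher dimension we use the same two bounds to find the leading term.

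\begin{introtheorem}[Theorem \ref{thm:higher}]\label{intro:higher}
For fixed $d=\dim X\geqslant2$ and $n\to\infty$, we have
\[
\dim\FHilb^nX=\frac{d^2}{(4d-2)\,(d!)^{1/d}}\;n^{2-1/d}+O\big(n^{2-2/d}\big).
\]
The same estimate holds for the punctual flag Hilbert scheme.
\end{introtheorem}

\subsection*{Components and singularities}
Several families of nested Hilbert schemes of surfaces with few steps are known to be irreducible \cite{Add,RT,RS,GRS}, and reducible examples with as few as four steps are given in \cite{GGGL2}. If one asks instead for few \emph{points}, the smallest reducible example that we know of in the literature is $\FHilb^{23}S$ \cite[Theorem 3.15]{RT}. In the other direction, the commuting variety of a Borel subalgebra of $\mathfrak{gl}_n$ is irreducible if and only if $n\leqslant16$, see \cite{Kee,GG}. Through the description of nested Hilbert schemes by commuting matrices with a cyclic vector \cite{BE}, this gives the irreducibility of $\FHilb^n\A^2$ for $n\leqslant16$. We close the gap, and we locate at the same time the first failures of normality and of the Cohen--Macaulay property.

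\begin{introtheorem}[Theorem \ref{thm:thresholds}]\label{intro:thresholds}
The flag Hilbert scheme $\FHilb^nS$ of a smooth surface is
\begin{itemize}
\item normal if and only if $n\leqslant18$,
\item irreducible if and only if $n\leqslant19$, and reduced if and only if $n\leqslant19$,
\item Cohen--Macaulay if and only if $n\leqslant20$, in which case it is a local complete intersection.
\end{itemize}
\end{introtheorem}

It follows that every nested Hilbert scheme of at most $19$ points on $S$ is irreducible (Corollary \ref{cor:nested}). To detect the singularities we use tangent vectors that move one term of a flag and fix all the others. For the first term of a nesting, such vectors were used by F.~Giovenzana, L.~Giovenzana, Graffeo and Lella to produce generically non-reduced components \cite{GGGL1}, and their construction was extended in \cite{GL}.

\subsection*{Organisation of the content}
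Section \ref{sec:dim} is devoted to dimensions. In Subsection \ref{subsec:fibres} we estimate the space of flags with a given last term. We then prove Theorem \ref{intro:dim} in Subsection \ref{subsec:surfaces} and Theorem \ref{intro:higher} in Subsection \ref{subsec:higher}. Section \ref{sec:geometry} concerns the scheme structure in the surface case. Subsection \ref{subsec:tangent} collects what we need about local equations and tangent vectors, and Subsection \ref{subsec:thresholds} contains the proof of Theorem \ref{intro:thresholds} and an example.

\section{The dimension of flag Hilbert schemes}\label{sec:dim}

In this section we first reduce the problem to flags supported at one point, and we study the morphism that remembers only the last term of a flag. Then we prove Theorems \ref{intro:dim} and \ref{intro:higher} of the introduction.

We regard a point of $\FHilb^nX$ as a chain of ideal sheaves
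\[
\Calo_X=I_0\supset I_1\supset\cdots\supset I_n
\]
with quotients $I_{i-1}/I_i$ of length one, and we denote it by $[I_\bullet]$. The supports $p_i$ of these quotients define a morphism
\[
\sigma\colon\FHilb^nX\to X^n,\qquad [I_\bullet]\mapsto(p_1,\ldots,p_n).
\]
It is an isomorphism over the locus where the $p_i$ are pairwise distinct. We denote the preimage of this locus by $U^n$. It is a smooth irreducible open subset of dimension $dn$.

\begin{notation}
Let $R=\C[x_1,\ldots,x_d]$ and $\mm=(x_1,\ldots,x_d)$. We write $H^n$ for the reduced scheme of $\mm$-primary ideals of colength $n$, and $F^n$ for the reduced scheme of flags $R=I_0\supset\cdots\supset I_n$ as above with $[I_n]\in H^n$. All these ideals contain $\mm^n$, so $H^n$ and $F^n$ are closed in a Grassmannian and in a flag variety of $R/\mm^n$ respectively. A choice of local coordinates at $p\in X$ identifies $F^n$ with the reduced fibre of $\sigma$ over $(p,\ldots,p)$. We put
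\[
\delta_d(n)=\dim F^n,\qquad \delta(n)=\delta_2(n).
\]
The \emph{Hilbert function} of $[I]\in H^n$ is the sequence $h_j=\dim_\C(\mm^j+I)/(\mm^{j+1}+I)$, for $j\geqslant0$.
\end{notation}

\begin{lemma}\label{lem:clusters}
Let $\pi$ be a partition of the set $\{1,\ldots,n\}$ into blocks of sizes $n_1,\ldots,n_s$. Let $V_\pi\subset\FHilb^nX$ be the locally closed subset where $p_i=p_j$ exactly when $i$ and $j$ lie in the same block. Then
\[
\dim V_\pi=\sum_{a=1}^s\big(\delta_d(n_a)+d\big).
\]
Moreover, the completed local ring of $\FHilb^nX$ at a point of $V_\pi$ is isomorphic to a completed local ring of $\prod_a\FHilb^{n_a}X$.
\end{lemma}
\begin{proof}
Let $q_1,\ldots,q_s$ be the distinct points attached to the blocks. The stalk of $I_i$ at $q_a$ differs from that of $I_{i-1}$ exactly when $i$ lies in the $a$-th block. So a flag in $V_\pi$ amounts to $s$ distinct points together with a flag of length $n_a$ supported at each $q_a$. Hence $\sigma(V_\pi)$ has dimension $ds$, and every fibre over it has dimension $\sum_a\delta_d(n_a)$. A deformation of a flag over a local Artinian ring splits in the same way according to the support, which gives the second claim.
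\end{proof}

\subsection{Flags with a given last term}\label{subsec:fibres}
For $[I]\in H^n$, let $\Fl(I)$ be the fibre over $[I]$ of the projective morphism
\[
F^n\to H^n,\qquad[I_\bullet]\mapsto[I_n].
\]
Its points are the complete flags of subspaces of $R/I$ that consist of ideals. We compare it with a Springer fibre, whose dimension is classical.

\begin{theorem}[\cite{Spa}]\label{thm:springer}
Let $N$ be a nilpotent endomorphism of a finite-dimensional vector space $W$, and put $\ell_i=\dim N^iW/N^{i+1}W$. The space of complete flags of $N$-stable subspaces of $W$ has dimension $\sum_{i\geqslant0}\binom{\ell_i}{2}$.
\end{theorem}

A monomial ideal $J\subset R$ is \emph{strongly stable} if $x_bu\in J$ implies $x_au\in J$ for every monomial $u$ and all $a<b$. In characteristic zero these are exactly the ideals fixed by the corresponding Borel subgroup of $\GL_d$ \cite[Theorem 15.23]{Eis}. For such an ideal, we denote by $\ell_i(J)$ the number of monomials outside $J$ in which $x_d$ has exponent $i$.

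\begin{proposition}\label{prop:bounds}
Let $[I]\in H^n$ have Hilbert function $h$. There is a strongly stable ideal $[J]\in H^n$ with Hilbert function $h$ such that
\[
\sum_{j\geqslant0}\binom{h_j}{2}\ \leqslant\ \dim\Fl(I)\ \leqslant\ \sum_{i\geqslant0}\binom{\ell_i(J)}{2}.
\]
\end{proposition}
\begin{proof}
Every vector space between $\mm^{j+1}+I$ and $\mm^j+I$ is an ideal. Therefore the complete flags refining the $\mm$-adic filtration of $R/I$ belong to $\Fl(I)$. They form the product of the complete flag varieties of the spaces $(\mm^j+I)/(\mm^{j+1}+I)$, and this gives the lower bound.

The function $[I]\mapsto\dim\Fl(I)$ on $H^n$ is $\GL_d$-invariant. It is upper semicontinuous because $F^n\to H^n$ is proper. The ideal $I^*$ generated by the lowest degree forms of the elements of $I$ is a limit of $I$ under the scalar matrices, and it has Hilbert function $h$. The closure of the $\GL_d$-orbit of $[I^*]$ is projective and consists of homogeneous ideals with Hilbert function $h$. By the Borel fixed point theorem it contains a strongly stable ideal $J$, and
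\[
\dim\Fl(I)\leqslant\dim\Fl(I^*)\leqslant\dim\Fl(J).
\]
Finally, a flag of ideals of $R/J$ is stable under multiplication by $x_d$, and $\ell_i(J)$ is the dimension of $x_d^i(R/J)/x_d^{i+1}(R/J)$. The upper bound now follows from Theorem \ref{thm:springer}.
\end{proof}

\subsection{A closed formula for surfaces}\label{subsec:surfaces}
In this subsection $d=2$, and we write $x=x_1$ and $y=x_2$. The strongly stable ideals of colength $n$ are the ideals
\[
J_\lambda=\big(y^{\lambda_1},\,xy^{\lambda_2},\,\ldots,\,x^{k-1}y^{\lambda_k},\,x^k\big),\qquad\lambda_1>\cdots>\lambda_k>0,\qquad\sum_i\lambda_i=n.
\]
It is convenient to use the degrees $t_i=\lambda_i+i-1$ of the first $k$ generators. In these terms the conditions on $\lambda$ become
\begin{equation}\label{eq:type}
t_1\geqslant\cdots\geqslant t_k\geqslant k,\qquad\sum_{i=1}^k(t_i-k)=n-\binom{k+1}{2}.
\end{equation}
The monomials outside $J_\lambda$ are the $x^{i-1}y^b$ with $1\leqslant i\leqslant k$ and $0\leqslant b<\lambda_i$. Hence the Hilbert function of $J_\lambda$ is
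\begin{equation}\label{eq:hf}
h_j=\#\{\,i \mid i-1\leqslant j<t_i\,\}.
\end{equation}
This function determines $\bt=(t_1,\ldots,t_k)$. Indeed, $k$ is the least $j$ with $h_j<j+1$, and
\begin{equation}\label{eq:jumps}
h_{j-1}-h_j=\#\{\,i\mid t_i=j\,\}\qquad\text{for }j\geqslant k.
\end{equation}
By Proposition \ref{prop:bounds}, the Hilbert function of every ideal in $H^n$ has the form \eqref{eq:hf}.

\begin{definition}
The \emph{type} of $[I]\in H^n$ is the unique sequence $\bt$ satisfying \eqref{eq:type} for which \eqref{eq:hf} is the Hilbert function of $I$. We denote by $H_\bt\subset H^n$ the locally closed subset of ideals of type $\bt$, and by $F_\bt\subset F^n$ its preimage.
\end{definition}

The dimension of $H_\bt$ was computed by Brian\c{c}on and by Iarrobino.

\begin{theorem}[\cite{Bri,Iar77}]\label{thm:strata}
Let $h$ be the Hilbert function of an $\mm$-primary ideal of colength $n$ in $\C[x,y]$, and let $k$ be the least $j$ with $h_j<j+1$. The locus of ideals with Hilbert function $h$ has dimension
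\[
n-\sum_{j\geqslant k}\binom{h_{j-1}-h_j+1}{2}.
\]
\end{theorem}

By \eqref{eq:jumps}, this reads
\begin{equation}\label{eq:base}
\dim H_\bt=n-k-\#\{\,(i,j)\mid i<j,\ t_i=t_j\,\}.
\end{equation}
We now show that the two bounds in Proposition \ref{prop:bounds} coincide. This reflects the strong Lefschetz property of Artinian quotients of $\C[x,y]$, which also goes back to \cite{Bri}.

\begin{proposition}\label{prop:strata}
Every ideal $I$ of type $\bt$ satisfies
\[
\dim\Fl(I)=\sum_{j\geqslant0}\binom{h_j}{2}=\sum_{i=1}^k(i-1)\lambda_i.
\]
Consequently, setting $c(0)=1$ and $c(u)=u/2$ for $u\geqslant1$, we have
\begin{equation}\label{eq:Ft}
\dim F_\bt=\frac{(k+1)n}{2}-k-\frac12\binom{k+1}{3}-\sum_{1\leqslant i<j\leqslant k}c(t_i-t_j).
\end{equation}
\end{proposition}
\begin{proof}
The ideal $J$ of Proposition \ref{prop:bounds} must be $J_\lambda$. Call $i$-th row the set of monomials $x^{i-1}y^b$ outside $J_\lambda$. The upper bound in that proposition counts the unordered pairs of monomials outside $J_\lambda$ with the same exponent of $y$. Two rows $i<j$ contribute $\lambda_j$ such pairs. The lower bound counts the pairs with the same total degree. The degrees in the $j$-th row fill the interval $[j-1,t_j)$, which is contained in $[i-1,t_i)$. So the two rows contribute $\lambda_j$ pairs again. This proves the first claim.

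Since $\lambda_i-\lambda_j=(t_i-t_j)+(j-i)$ and $\sum_{i<j}(j-i)=\binom{k+1}{3}$, we obtain
\[
\dim\Fl(I)=\sum_{i<j}\left(\frac{\lambda_i+\lambda_j}{2}-\frac{\lambda_i-\lambda_j}{2}\right)=\frac{(k-1)n}{2}-\frac12\binom{k+1}{3}-\sum_{i<j}\frac{t_i-t_j}{2}.
\]
All the fibres of $F_\bt\to H_\bt$ have this dimension. Adding \eqref{eq:base} gives \eqref{eq:Ft}.
\end{proof}

It remains to maximise \eqref{eq:Ft}. For $k\geqslant1$ we put
\[
L_k(n)=\frac{(k+1)n}{2}-\frac{k(k+2)(2k+5)}{24}.
\]

\begin{lemma}\label{lem:parity}
Let $\bt=(t_1,\ldots,t_k)$ be a type, and suppose that $e$ of its entries have one parity and $k-e$ have the other. Then
\[
\dim F_\bt\leqslant L_k(n)-\frac{(k-2e)^2}{8},
\]
with equality if and only if $t_1-t_k\leqslant2$.
\end{lemma}
\begin{proof}
We have $c(u)\geqslant1$ for even $u$ and $c(u)\geqslant\frac12$ for odd $u$, with equality exactly when $u\leqslant2$. There are $e(k-e)$ pairs $i<j$ with $t_i-t_j$ odd. Hence
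\[
\sum_{i<j}c(t_i-t_j)\geqslant\binom k2-\frac{e(k-e)}{2}=\binom k2-\frac{k^2}{8}+\frac{(k-2e)^2}{8},
\]
with equality if and only if $t_1-t_k\leqslant2$. The lemma follows from \eqref{eq:Ft} and the identity
\[
k+\frac12\binom{k+1}{3}+\binom k2-\frac{k^2}{8}=\frac{2k^3+9k^2+10k}{24}=\frac{k(k+2)(2k+5)}{24}.\qedhere
\]
\end{proof}

We are ready to prove Theorem \ref{intro:dim} of the introduction.

\begin{theorem}\label{thm:dim}
Let $n\geqslant1$ and put $m=\lfloor\sqrt{2n}\rfloor$. Then
\begin{equation}\label{eq:delta}
\delta(n)=\left\lfloor \frac{mn}{2}-\frac{(m^2-1)(2m+3)}{24}\right\rfloor ,
\end{equation}
and $\dim\FHilb^nS=\max\{2n,\ \delta(n)+2\}$.
\end{theorem}
\begin{proof}
The case $n=1$ is clear. For $n\geqslant2$ we have $m\geqslant2$, and the right-hand side of \eqref{eq:delta} is $\lfloor L_{m-1}(n)\rfloor$.

\smallskip

\underline{The upper bound.} The difference
\[
L_{k+1}(n)-L_k(n)=\frac{4n+1-2(k+2)^2}{8}
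\]
is positive if $k+2\leqslant m$ and negative otherwise. Therefore
\begin{equation}\label{eq:max}
L_k(n)\leqslant L_{m-1}(n)\qquad\text{for all }k\geqslant1.
\end{equation}
Since $F^n$ is the union of the finitely many $F_\bt$, Lemma \ref{lem:parity} gives $\delta(n)\leqslant L_{m-1}(n)$.

\smallskip

\underline{The lower bound.} Put $k=m-1$ and $s=n-\binom{k+1}{2}$. The inequalities $(k+1)^2\leqslant2n\leqslant(k+2)^2-1$ become
\[
k+1\leqslant2s\leqslant3k+3.
\]
Exactly two consecutive integers $e$ satisfy $k-2\leqslant2e\leqslant k+1$, and both are non-negative. Choose the one with $e\equiv s\pmod2$. Then $b=(s-e)/2$ is a non-negative integer, and $b+e=(s+e)/2\leqslant k+1$.

If $b+e\leqslant k$, let $\bt$ consist of $b$ entries equal to $k+2$, of $e$ entries equal to $k+1$, and of $k-b-e$ entries equal to $k$. If $b+e=k+1$, then necessarily $2s=3k+3$, so $k$ is odd. In this case let $\bt$ consist of one entry equal to $k+3$, of $\frac{k-1}{2}$ entries equal to $k+2$, and of $\frac{k-1}{2}$ entries equal to $k+1$.

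In both cases $\bt$ satisfies \eqref{eq:type} and $t_1-t_k\leqslant2$, and the numbers of even and of odd entries differ by at most $2$. Lemma \ref{lem:parity} gives $\dim F_\bt\geqslant L_k(n)-\frac12$. So the integer $\delta(n)$ lies between $L_{m-1}(n)-\frac12$ and $L_{m-1}(n)$, which proves \eqref{eq:delta}.

\smallskip

\underline{The global dimension.} Put $E(n)=\delta(n)+2-2n$. By Lemma \ref{lem:clusters},
\begin{equation}\label{eq:excess}
\dim V_\pi=2n+\sum_{a=1}^sE(n_a).
\end{equation}
The partitions with $n$ blocks and with one block give the dimensions $2n$ and $\delta(n)+2$. It remains to show that $\sum_aE(n_a)\leqslant\max\{0,E(n)\}$ for every $\pi$. For a positive integer $u$, set
\[
\varphi(u)=\max\Big\{0,\ \max_{k\geqslant5}\big(L_k(u)+2-2u\big)\Big\}.
\]
Each function $L_k(u)+2-2u$ with $k\geqslant5$ is affine in $u$ with negative constant term. So $\varphi(u)/u$ is non-decreasing, and therefore $\sum_a\varphi(n_a)\leqslant\varphi(n)$.

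We claim that $\lfloor\varphi(u)\rfloor=\max\{0,E(u)\}$. For $u\geqslant18$ this follows from \eqref{eq:delta} and \eqref{eq:max}, because $\lfloor\sqrt{2u}\rfloor-1\geqslant5$. For $u\leqslant17$ both sides vanish. Indeed, $\varphi(u)\leqslant\varphi(18)=0$, and $E(u)\leqslant0$ by the values of \eqref{eq:delta} listed in Table \ref{tab:values}. We conclude that
\[
\sum_aE(n_a)\leqslant\sum_a\lfloor\varphi(n_a)\rfloor\leqslant\lfloor\varphi(n)\rfloor=\max\{0,E(n)\}.\qedhere
\]
\end{proof}

\begin{table}[ht]
\[
\begin{array}{c|rrrrrrrrrrr}
n&1&2&3&4&5&6&7&8&9&10&11\\\hline
\delta(n)&0&1&2&3&4&6&7&9&11&13&15\\
E(n)&0&-1&-2&-3&-4&-4&-5&-5&-5&-5&-5\\[8pt]
n&12&13&14&15&16&17&18&19&20&21&22\\\hline
\delta(n)&17&19&22&24&27&29&32&35&38&41&44\\
E(n)&-5&-5&-4&-4&-3&-3&-2&-1&0&1&2
\end{array}
\]
\caption{The first values of $\delta(n)$ and of $E(n)=\delta(n)+2-2n$.}\label{tab:values}
\end{table}

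\begin{remark}\label{rem:linear}
By \eqref{eq:max}, we have $\delta(n)\geqslant\lfloor L_5(n)\rfloor=3n-22$. Hence $E(n)\geqslant n-20$ for every $n\geqslant2$.
\end{remark}

\subsection{The leading term in higher dimension}\label{subsec:higher}
We return to an arbitrary $d\geqslant2$. Brian\c{c}on and Iarrobino proved that the Hilbert scheme of $n$ points in dimension $d$ has dimension $O(n^{2-2/d})$ \cite{BI}. In particular,
\begin{equation}\label{eq:BI}
\dim H^n=O\big(n^{2-2/d}\big).
\end{equation}
The leading term will therefore come from the fibres $\Fl(I)$. We put
\[
\kappa=\frac{d}{(d!)^{1/d}},\qquad\gamma=\frac{d^2}{(4d-2)\,(d!)^{1/d}}.
\]

\begin{lemma}\label{lem:slices}
Every strongly stable ideal $[J]\in H^n$ satisfies
\[
\sum_{i\geqslant0}\ell_i(J)^2\leqslant2\gamma\,n^{2-1/d}+\kappa^2n^{2-2/d}.
\]
\end{lemma}
\begin{proof}
Let $\Lambda_i\subset\N^{d-1}$ be the set of $v$ such that $x^vx_d^i\notin J$, where $x^v=x_1^{v_1}\cdots x_{d-1}^{v_{d-1}}$. It has $\ell_i=\ell_i(J)$ elements and it is closed under decreasing coordinates. Put $r_i=\sum_{j\geqslant i}\ell_j$, so that $r_0=n$, and let $g(u)=\kappa u^{1-1/d}$. We first prove that
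\begin{equation}\label{eq:slice}
\ell_i\leqslant g(r_i).
\end{equation}

Fix $a\leqslant d-1$. For $v\in\Lambda_i$, let $\rho(v)$ be the largest $t$ with $x^vx_a^tx_d^i\notin J$. By strong stability, $v\in\Lambda_{i+t}$ for $0\leqslant t\leqslant\rho(v)$. Thus $r_i\geqslant\sum_{v\in\Lambda_i}(1+\rho(v))$. Reversing each segment of $\Lambda_i$ parallel to the $a$-th axis shows that $\sum_v\rho(v)=\sum_vv_a$. Averaging over $a$, and writing $|v|$ for the sum of the coordinates, we get
\[
r_i\geqslant\ell_i+\frac{1}{d-1}\sum_{v\in\Lambda_i}|v|.
\]
The union $Q$ of the cubes $v+[0,1]^{d-1}$, for $v\in\Lambda_i$, has volume $\ell_i$. Among the subsets of the positive orthant with this volume, the integral of $|w|$ is smallest on the simplex $\{|w|\leqslant K\}$, where $K^{d-1}=(d-1)!\,\ell_i$. Hence
\[
\sum_{v\in\Lambda_i}|v|+\frac{(d-1)\ell_i}{2}=\int_Q|w|\,\mathrm dw\geqslant\frac{(d-1)K\ell_i}{d}.
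\]
It follows that $r_i\geqslant K\ell_i/d$. Raising to the power $d-1$ gives $\ell_i^d\leqslant\kappa^dr_i^{d-1}$, which is \eqref{eq:slice}.

Now $g$ is increasing and $\ell_i=r_i-r_{i+1}\leqslant g(n)$. Therefore
\[
\sum_i\ell_i^2\leqslant\sum_i\ell_i\,g(r_{i+1})+\sum_i\ell_i\big(g(r_i)-g(r_{i+1})\big)\leqslant\int_0^ng(u)\,\mathrm du+g(n)^2,
\]
and the last expression equals $2\gamma\,n^{2-1/d}+\kappa^2n^{2-2/d}$.
\end{proof}

The next statement is Theorem \ref{intro:higher} of the introduction.

\begin{theorem}\label{thm:higher}
For fixed $d\geqslant2$, both $\delta_d(n)$ and $\dim\FHilb^nX$ are equal to $\gamma\,n^{2-1/d}+O(n^{2-2/d})$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:bounds}, Lemma \ref{lem:slices} and \eqref{eq:BI}, there is a constant $C>0$, depending only on $d$, such that
\[
\delta_d(n)+d\leqslant\gamma\,n^{2-1/d}+Cn^{2-2/d}\qquad\text{for all }n\geqslant1.
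\]
Both exponents are at least $1$, so the right-hand side is superadditive in $n$. By Lemma \ref{lem:clusters}, it is also an upper bound for $\dim\FHilb^nX$.

For the lower bound, choose $k$ with $\binom{k+d-1}{d}\leqslant n<\binom{k+d}{d}$, so that $k=(d!\,n)^{1/d}+O(1)$. There is an ideal $I$ of colength $n$ with $\mm^{k+1}\subset I\subset\mm^k$, and it has $h_j=\binom{j+d-1}{d-1}$ for $j<k$. Proposition \ref{prop:bounds} gives
\[
\delta_d(n)\geqslant\sum_{j<k}\binom{h_j}{2}=\frac{k^{2d-1}}{(4d-2)\,((d-1)!)^2}+O\big(k^{2d-2}\big)=\gamma\,n^{2-1/d}+O\big(n^{2-2/d}\big).
\]
Since $\dim\FHilb^nX\geqslant\delta_d(n)$, the theorem follows.
\end{proof}

\section{Components and singularities on surfaces}\label{sec:geometry}

In this section $d=2$. We combine the dimension formula with a count of equations and a count of tangent vectors, and we prove Theorem \ref{intro:thresholds} of the introduction.

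\subsection{Local equations and tangent vectors}\label{subsec:tangent}
The following observation is well known. The argument is the one used for three consecutive lengths in \cite{Add}.

\begin{lemma}\label{lem:equations}
Every irreducible component of $\FHilb^nS$ has dimension at least $2n$. If $\dim\FHilb^nS=2n$, then $\FHilb^nS$ is a local complete intersection. Moreover, $\FHilb^nS$ is connected for every $n$.
\end{lemma}
\begin{proof}
The schemes $\Hilb^iS$ and $\Hilb^{(i-1,i)}S$ are smooth of dimension $2i$ \cite{Fog,Che}, where $\Hilb^{(0,1)}S=S$. The scheme $\FHilb^nS$ is the scheme-theoretic preimage of the product of the diagonals under the morphism
\[
\prod_{i=1}^n\Hilb^{(i-1,i)}S\longrightarrow\prod_{i=1}^{n-1}\big(\Hilb^iS\times\Hilb^iS\big)
\]
that records the two subschemes of each length $i<n$. So it is locally cut out by $\sum_{i<n}2i$ equations in a smooth variety of dimension $\sum_{i\leqslant n}2i$. This proves the first two claims.

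The morphism $\FHilb^nS\to\FHilb^{n-1}S\times S$ that forgets $I_n$ and records $p_n$ is proper. Its fibres are the non-empty projective spaces of hyperplanes in $I_{n-1}/\mm_{p_n}I_{n-1}$. Connectedness follows by induction on $n$.
\end{proof}

We turn to tangent vectors, following the idea of \cite{GGGL1,GL} recalled in the introduction. We denote by $\Delta\subset S^n$ the small diagonal, so that $\sigma^{-1}(\Delta)$ is the locus of flags supported at a single point.

\begin{lemma}\label{lem:tangent}
Let $[I_\bullet]\in\FHilb^nS$ be supported at a point $p$, and let $1\leqslant i\leqslant n-1$ be such that $\mm_pI_{i-1}\not\subset I_{i+1}$. Then there is a tangent vector $\xi_i\in\mathsf T_{[I_\bullet]}\FHilb^nS$ such that
\[
\mathrm d\sigma(\xi_i)=(0,\ldots,0,v,-v,0,\ldots,0),
\]
where $v\in\mathsf T_pS$ is non-zero and sits in position $i$. The hypothesis always holds for $i=1$.
\end{lemma}
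\begin{proof}
The module $M=I_{i-1}/I_{i+1}$ has length two and is not annihilated by $\mm_p$. Hence it is cyclic, and we can identify it with $\C[u]/(u^2)$, on which a function $f$ acts as $f(p)+v(f)u$ for some non-zero $v\in\mathsf T_pS$.

Let $\C[\epsilon]$ be the ring of dual numbers, and let $M'\subset M\otimes\C[\epsilon]$ be the $\C[\epsilon]$-span of $u-\epsilon$. Since $u(u-\epsilon)=-\epsilon(u-\epsilon)$, this is a submodule on which $u$ acts as $-\epsilon$. On the quotient, $u$ acts as $\epsilon$. Both $M'$ and the quotient are free of rank one over $\C[\epsilon]$. Modulo $\epsilon$, the module $M'$ is the only submodule of length one of $M$, namely $I_i/I_{i+1}$.

The preimage of $M'$ in $I_{i-1}\otimes\C[\epsilon]$ is therefore a first order deformation of $I_i$. Together with the trivial deformations of the other ideals, it defines a tangent vector $\xi_i$. By the above it moves $p_i$ along $v$ and $p_{i+1}$ along $-v$, and it fixes the other points. For the last claim, note that $\mm_pI_0=I_1\not\subset I_2$.
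\end{proof}

\begin{corollary}\label{cor:tangent}
Let $Y\subset\sigma^{-1}(\Delta)$ be a smooth irreducible locally closed subvariety, and let $[I_\bullet]\in Y$ be supported at $p$.
\begin{enumerate}
\item If $n\geqslant2$, then $\dim\mathsf T_{[I_\bullet]}\FHilb^nS\geqslant\dim Y+1$.
\item If $n\geqslant5$ and $\mm_pI_2\not\subset I_4$, then $\dim\mathsf T_{[I_\bullet]}\FHilb^nS\geqslant\dim Y+2$.
\end{enumerate}
\end{corollary}
\begin{proof}
The differential $\mathrm d\sigma$ sends $\mathsf T_{[I_\bullet]}Y$ into the tangent space of $\Delta$, which does not contain $\mathrm d\sigma(\xi_1)$. In the second case, the vectors $\mathrm d\sigma(\xi_1)$ and $\mathrm d\sigma(\xi_3)$ are linearly independent and have last entry zero. So they remain independent modulo the tangent space of $\Delta$.
\end{proof}

\subsection{The three thresholds}\label{subsec:thresholds}
We now prove Theorem \ref{intro:thresholds} of the introduction.

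\begin{theorem}\label{thm:thresholds}
The scheme $\FHilb^nS$ is
\begin{itemize}
\item normal if and only if $n\leqslant18$,
\item irreducible if and only if $n\leqslant19$, and reduced if and only if $n\leqslant19$,
\item Cohen--Macaulay if and only if $n\leqslant20$, in which case it is a local complete intersection.
\end{itemize}
\end{theorem}
\begin{proof}
We use formula \eqref{eq:excess}, Table \ref{tab:values} and Remark \ref{rem:linear} throughout.

\smallskip

\underline{The Cohen--Macaulay property.} For $n\leqslant20$, Theorem \ref{thm:dim} gives $\dim\FHilb^nS=2n$. By Lemma \ref{lem:equations} the scheme is a local complete intersection, and hence it is Cohen--Macaulay. For $n\geqslant21$ it has dimension greater than $2n$, while the closure of $U^n$ is a component of dimension $2n$. A connected Cohen--Macaulay scheme of finite type over $\C$ is equidimensional, so $\FHilb^nS$ is not Cohen--Macaulay.

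\smallskip

\underline{Irreducibility and reducedness.} Let $n\leqslant19$. Since $E(a)<0$ for $2\leqslant a\leqslant19$, the complement of $U^n$ has dimension less than $2n$. By Lemma \ref{lem:equations} it contains no irreducible component. Thus $U^n$ is dense, and $\FHilb^nS$ is irreducible and generically smooth. Being Cohen--Macaulay, it is reduced.

Let $n\geqslant20$. The closed subset $\sigma^{-1}(\Delta)$ has dimension $\delta(n)+2=\dim\FHilb^nS$, so it contains an irreducible component $V$ of $\FHilb^nS$. This component does not meet $U^n$, and hence $\FHilb^nS$ is reducible. By Corollary \ref{cor:tangent}(1), the tangent space at a general point of $V$ has dimension greater than $\dim V$. So $\FHilb^nS$ is generically non-reduced along $V$.

\smallskip

\underline{Normality.} Let $n\leqslant18$. We have $E(2)=-1$ and $E(a)\leqslant-2$ for $3\leqslant a\leqslant18$. Hence a stratum $V_\pi$ has codimension at most one only if all the blocks of $\pi$ have size one, except possibly for a single block of size two. The schemes $\FHilb^1S=S$ and $\FHilb^2S=\Hilb^{(1,2)}S$ are smooth, so $\FHilb^nS$ is smooth along these strata by Lemma \ref{lem:clusters}. It is also Cohen--Macaulay, and therefore it is normal by Serre's criterion.

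For $n\geqslant20$ the scheme is not reduced, so only $n=19$ is left. Consider the type $\bt=(7,6,6,5,5)$, whose Hilbert function is $(1,2,3,4,5,3,1)$. By \eqref{eq:base} we have $\dim H_\bt=19-5-2=12$. For each $[I]\in H_\bt$, the flags refining the $\mm$-adic filtration of $R/I$ form a product of flag varieties of dimension $1+3+6+10+3=23$. In such a flag
\[
I_2=(\ell)+\mm^2,\qquad I_3=\mm^2,\qquad I_4=W+\mm^3,
\]
where the non-zero linear form $\ell$ and the two-dimensional space of quadrics $W$ are arbitrary. The condition $\mm I_2\not\subset I_4$ says that $W$ is not spanned by $x\ell$ and $y\ell$, so it holds on a dense open subset of this product. Letting the support move in $S$, we find a smooth irreducible locally closed subvariety $Y\subset\sigma^{-1}(\Delta)$ of dimension $12+23+2=37$ on which the condition holds. By Corollary \ref{cor:tangent}(2), the tangent space of $\FHilb^{19}S$ has dimension at least $39$ at every point of $Y$. Since $\FHilb^{19}S$ is a variety of dimension $38$, it is singular in codimension one, and so it is not normal.
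\end{proof}

\begin{corollary}\label{cor:nested}
The nested Hilbert scheme $\Hilb^{(n_1,\ldots,n_r)}S$ is irreducible whenever $n_r\leqslant19$, and this bound is sharp.
\end{corollary}
\begin{proof}
Every chain of finite subschemes can be refined to a complete flag, by choosing composition series of the successive quotients. So the forgetful morphism $\FHilb^{n_r}S\to\Hilb^{(n_1,\ldots,n_r)}S$ is surjective, and Theorem \ref{thm:thresholds} applies. The scheme $\FHilb^{20}S$ shows that the bound is sharp.
\end{proof}

\begin{example}
We describe a component of $\FHilb^{20}\A^2$ other than the closure of $U^{20}$. Take the type $\bt=(7,6,6,6,5)$, whose Hilbert function is $(1,2,3,4,5,4,1)$. Let $R_j$ be the space of forms of degree $j$ in $\C[x,y]$. Choose
\begin{itemize}
\item a general two-dimensional subspace $P\subset R_5$, which takes $8$ parameters,
\item a hyperplane $W\subset R_6$ containing the four-dimensional space $R_1P$, which takes $2$ parameters,
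\item a linear map $\psi\colon P\to R_6/W$, which takes $2$ parameters.
\end{itemize}
The polynomials $f+\psi(f)$, for $f\in P$, together with $W$ and $\mm^7$, span an ideal $I$ of type $\bt$, and $I$ determines the three choices. The flags refining the $\mm$-adic filtration of $R/I$ depend on $1+3+6+10+6=26$ parameters. After translating the support we obtain an irreducible family of dimension $12+26+2=40$. Since $\dim\FHilb^{20}\A^2=40$, its closure is an irreducible component. It is generically non-reduced by Corollary \ref{cor:tangent}(1).
\end{example}

\end{document}
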